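# Short proofs of the operadic comparison theorem and of the cofibre sequence for $E_n$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang proved that the Quillen and Hochschild cohomology of an algebra over an operad are computed by the corresponding cohomology of the operad. We give a short proof, which also removes two hypotheses on the operad. The main step is a cell cancellation over a free operad. We also derive Hoang's cofibre sequence for $E_n$-spaces from a single collapse map.

## 1. Results

Let $\mathcal S$ be a symmetric monoidal model category that is abundant in the sense of [H2, §3]; see §2. Let $P$ be a $\Sigma$-cofibrant $C$-coloured operad in $\mathcal S$, and let $A$ be a cofibrant $P$-algebra. We use the following categories:

- $\mathrm{Op}$: operads with varying colours, up to Dwyer–Kan equivalence;
- $\mathrm{BMod}$ and $\mathrm{IbMod}$: bimodules and infinitesimal bimodules over $P$;
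- $\mathrm{Alg}$ and $\mathrm{Mod}$: $P$-algebras and operadic $A$-modules.

Mapping spaces, slices, limits and colimits are derived, except in explicit point-set constructions.

For $X\in\mathcal C$, the tangent category $T_X\mathcal C$ consists of the $\Omega$-spectra $N=(N_m)$ in $\mathcal C_{X//X}$, the objects over and under $X$. The cotangent complex is $L_X=\Sigma^\infty(X\sqcup X)$. The cohomology of $X$ with coefficients in $N$ is
$$\mathrm{Map}(L_X,N)=\mathrm{Map}_{\mathcal C/X}(X,N_0).$$
For $A\in\mathrm{Alg}$ and $P\in\mathrm{Op}$ this is *Quillen cohomology* $\mathrm{HQ}$. For $A\in\mathrm{Mod}$ and $P\in\mathrm{IbMod}$ it is *Hochschild cohomology* $\mathrm{HH}$.

The forgetful functors give equivalences
$$T_A\mathrm{Alg}\simeq T_A\mathrm{Mod},\qquad T_P\mathrm{Op}\simeq T_P\mathrm{BMod}\simeq T_P\mathrm{IbMod}\tag{1}$$
by [HNP1] and [H2]. They are needed to state the theorems, since they let both theories take the same coefficients.

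Put $\mathrm{End}_{A,B}(c_1,\dots,c_k;c)=\underline{\mathrm{Hom}}(\bigotimes_i A(c_i),B(c))$. For an algebra or module $B$ with a map to $A$, put
$$RB=P\times_{\mathrm{End}_{A,A}}\mathrm{End}_{A,B}.$$
Applying $R$ termwise to a spectrum $N$ gives the spectrum called $\mathrm{End}^{\mathrm t}_{A,N}$ in [H1].

**Theorem A (comparison theorem).** *For $N\in T_A\mathrm{Mod}$ there are natural equivalences*
$$\text{(i)}\quad \mathrm{HQ}(A;N)\simeq\Omega\,\mathrm{HQ}(P;RN),\qquad\qquad \text{(ii)}\quad \mathrm{HH}(A;N)\simeq \mathrm{HH}(P;RN).$$

**Theorem B.** *Let $1\le n<\infty$, let $A$ be an $E_n$-space, and let $\eta_A:\mathrm{Free}_A(*)\to A$ be the module map classifying the unit. Write $L_{A^{\mathrm e}}$ for the cotangent complex of $A\in\mathrm{Mod}$. There is a cofibre sequence in $T_A\mathrm{Mod}$*
$$\Sigma^\infty_+(\eta_A)\longrightarrow L_{A^{\mathrm e}}\longrightarrow L_A[n].$$
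*The same holds in any presentably symmetric monoidal $\infty$-category in which sequential colimits commute with finite limits.*

### Earlier work

Theorem A is the main result of Hoang [H1], who assumes in addition that $P$ is cofibrant and "good". His proof of (i) rests on the identification in [H2, §5] of $L_P[1]$ with the cotangent complex of $P$ as a bimodule. That identification uses the corresponding computation for enriched categories [HNP2] together with goodness, a condition of Dwyer and Hess [DH] on a derived functor from bimodules to operads. Goodness is then verified separately for particular base categories [H2, H3].

Related delooping theorems are due to Dwyer–Hess [DH], Turchin [T], Ducoulombier [D] and Batanin–De Leger [BD]. Hoang [H3] proves the once-looped form of Proposition 1 below, again assuming the Dwyer–Hess condition.

In stable categories, Theorem B is due to Francis [Fra, Theorem 2.26] and Lurie [HA, Theorem 7.3.5.1]. Hoang [H1, H2] proved it for spaces, using left and right Kan extensions on the twisted arrow $\infty$-category of $E_n$. Harpaz and Hoang [HH] treat the dg operad.

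### What is new

1. We prove the required delooping statement directly, for all abundant base categories at once (§3). The proof needs no Dwyer–Hess condition, Boardman–Vogt resolution or cotangent complex computation. Theorem A follows for every $\Sigma$-cofibrant $P$.
2. We obtain Theorem B from a strict pushout of spaces of little discs (§5). This proof uses no twisted arrow categories, deformation theory of operads or induction on $n$. It is independent of §3.

## 2. Conventions and standard facts

An abundant $\mathcal S$ is combinatorial and right proper. Its unit and the domains of its generating cofibrations are cofibrant. Algebras over coloured operads have transferred model structures, $\mathrm{Op}$ has the Dwyer–Kan model structure, and Lurie's invertibility hypothesis holds. Besides (1), we use the following facts.

**(F1) Free resolutions.** For algebras in $\mathcal S$ over a $\Sigma$-free coloured operad in sets, geometric realizations are computed on underlying objects [PS, §7]. Hence every algebra is the realization of a simplicial object whose terms are free on cofibrant objects [HA, §4.7.3].

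**(F2) Homotopy invariance.** Cofibrant algebras over a $\Sigma$-cofibrant operad have cofibrant underlying objects. Likewise, cofibrant bimodules and infinitesimal bimodules are $\Sigma$-cofibrant. A weak equivalence of $\Sigma$-cofibrant operads induces Quillen equivalences on algebras and on bimodules [Fre, §12; PS, §§6–7].

For cofibrant $A$, the functor $-\circ_PA$ preserves weak equivalences between $\Sigma$-cofibrant right modules [Fre, Theorem 15.1.A]. With colours, this follows from the invariance of algebras: adjoin to $P$ a new output colour whose operations are the given right module.

**(F3) Invertible arrows.** Let $[0]$ and $[1]$ be the free $\mathcal S$-categories on an object and on an arrow. For every $\mathcal S$-category $Q$, the map $\mathrm{Map}([0],Q)\to\mathrm{Map}([1],Q)$ is the inclusion of the components of invertible arrows. This is the homotopy-invariant form of the invertibility hypothesis [HTT, A.3.2.12]; see also [GH, §5.1].

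Write $I$ for the initial $C$-coloured operad and $\mathrm{Map}_C$ for mapping spaces of operads with fixed colours $C$.

**(F4) Fixing colours.** The fibre of $\mathrm{Map}_{\mathrm{Op}}(P,Q)\to\mathrm{Map}_{\mathrm{Op}}(I,Q)$ over a map of colours $f$ is $\mathrm{Map}_C(P,f^*Q)$. Indeed, the inclusion of $C$-coloured operads in $\mathrm{Op}_{I/}$ is left Quillen, with right adjoint $Q\mapsto f^*Q$.

## 3. Loops of operad maps

**Proposition 1.** *For $f:P\to Q$ in $\mathrm{Op}$ there is a pointed map*
$$\theta:\Omega_f\mathrm{Map}_{\mathrm{Op}}(P,Q)\longrightarrow \mathrm{Map}_{\mathrm{BMod}}(P,f^*Q),$$
*natural in $Q\in\mathrm{Op}_{P/}$, which is an inclusion of path components. In particular, $\Omega\theta$ is an equivalence.*

The idea is that a bimodule map is a natural transformation $u:f_0\Rightarrow f_1$. If $u$ is invertible, then $u$ and $f_1$ determine $f_0$.

*Proof.* By (F2) we may assume that $P$ is cofibrant. We also take $Q$ fibrant.

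**Step 1: the map.** Let $\nabla P$ be $P$ with every colour doubled, that is, its pullback to the set $2C=C\times\{0,1\}$. The fold map factors as $P\sqcup P\to\nabla P\to P$, and the second map is a Dwyer–Kan equivalence. So $\Omega_f\mathrm{Map}_{\mathrm{Op}}(P,Q)$ is the fibre of
$$\mathrm{Map}_{\mathrm{Op}}(\nabla P,Q)\to\mathrm{Map}_{\mathrm{Op}}(P,Q)^2$$
over $(f,f)$. From now on write $Q$ for $f^*Q$. By (F4), this fibre is also the fibre of $\mathrm{Map}_{2C}(\nabla P,\nabla Q)\to\mathrm{Map}_C(P,Q)^2$.

A *triple* $(P_1,M,P_0)$ consists of two $C$-coloured operads and a $(P_1,P_0)$-bimodule. Like operads, triples are the algebras over a $\Sigma$-free operad in sets, whose operations are planar trees with numbered vertices.

A $2C$-coloured operad has an underlying triple: take its restrictions to the two copies of $C$, and the operations with all inputs in copy $0$ and output in copy $1$. The triple of $\nabla P$ is $\delta P=(P,P,P)$. We obtain a commutative square
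$$\begin{array}{ccc}
\mathrm{Map}_{2C}(\nabla P,\nabla Q)&\longrightarrow&\mathrm{Map}(\delta P,\delta Q)\\
\downarrow&&\downarrow\\
\mathrm{Map}_{2C}(\nabla I,\nabla Q)&\longrightarrow&\mathrm{Map}(\delta I,\delta Q).
\end{array}\tag{2}$$

The top map lies over $\mathrm{Map}_C(P,Q)^2$. The fibre of its target over $(f,f)$ is $\mathrm{Map}_{\mathrm{BMod}}(P,Q)$. This follows as in (F4): the functor $M\mapsto(P,M,P)$, with values in triples under the image of the initial bimodule, is left Quillen adjoint to restriction of scalars. Define $\theta$ to be the induced map on fibres over $(f,f)$. It is natural and sends the constant loop to $f$.

The triple $\delta I$ is free on $I$ in the middle position, so the lower right corner of (2) is $\prod_c\mathrm{Map}(1,Q(c;c))$. By (F3) and (F4), the bottom map is the inclusion of the invertible components. It therefore suffices to prove that (2) is cartesian.

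**Step 2: reduction to free operads.** Square (2) does not involve $f$ and is natural in $P$. By (F1), the functors $\nabla$ and $\delta$ preserve geometric realizations. So the top row takes realizations in $P$ to limits, while the bottom row is constant. Limits of cartesian squares are cartesian.

By (F1) again, we may thus assume that $P$ is the free operad on a symmetric collection $X$, itself freely generated by cofibrant objects. Then $P=\coprod_{j\ge0}P^j$, where $P^j$ is the $\Sigma$-cofibrant collection of $X$-labelled trees with $j$ vertices. We have
$$P^0=I,\qquad X\circ P\cong\coprod_{j\ge1}P^j,\tag{3}$$
because a nontrivial tree decomposes at its root as $t=x(t_1,\dots,t_k)$. Here and below, formulas with elements abbreviate the evident maps of collections.

**Step 3: a two-term resolution.** Choose a cylinder $1\sqcup1\rightarrowtail J\xrightarrow{\sim}1$ on the unit of $\mathcal S$. Let $u$ denote the generator of the free bimodule $P\circ I\circ P$. Attach a copy of $J\otimes X$ to this bimodule along the two maps
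$$x\mapsto u\circ x,\qquad x\mapsto x\circ(u,\dots,u),$$
and call the result $M$. Sending $u$ to the identity and the homotopies to constant ones defines a bimodule map $M\to P$. We claim that it is a weak equivalence.

Colimits of bimodules are computed in left modules. So by (3), $M$ has the following presentation as a left module:

- a generator $u\circ t$ for every tree $t$;
- for every nontrivial tree $t=x(t_1,\dots,t_k)$, a homotopy from $u\circ t$ to $x\circ(u\circ t_1,\dots,u\circ t_k)$.

Let $M_j$ be the left module presented by the generators and homotopies for trees with at most $j$ vertices. Each $t_i$ has fewer vertices than $t$. Thus each new homotopy in $M_j$ starts at a new generator and ends in $M_{j-1}$.

In other words, $M_{j-1}\to M_j$ is a pushout of the map of free left modules induced by an end inclusion $P^j\to J\otimes P^j$. It is therefore a trivial cofibration, and so is $P=M_0\to M$. The latter map is a section of $M\to P$, which proves the claim.

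**Step 4: comparison of fibres.** By Step 3, $\delta P\simeq(P,M,P)$. This triple is obtained from the free triple on $(X,I,X)$ by attaching $J\otimes X$. Hence $\mathrm{Map}(\delta P,\delta Q)$ is the space of data
$$f_0,f_1\in\mathrm{Map}(X,Q),\qquad u\in\mathrm{Map}(I,Q),\qquad\text{a path }\ u\circ f_0\simeq f_1\circ(u,\dots,u)\ \text{ in }\mathrm{Map}(X,Q),$$
where these are mapping spaces of collections.

Fix a point in the lower left corner of (2). Its image $u$ is invertible. The two vertical fibres map compatibly to $\mathrm{Map}_C(P,Q)=\mathrm{Map}(X,Q)$ by restriction to copy $1$. We check that both maps are equivalences.

On the left, the inclusions $I\to\nabla I$ and $P\to\nabla P$ of copy $1$ are Dwyer–Kan equivalences. So the left fibre maps by an equivalence, by (F4).

On the right, the fibre over $f_1$ is a homotopy fibre of
$$u\circ-:\mathrm{Map}(X,Q)\to\mathrm{Map}(X,Q).$$
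It is contractible because $u$ is invertible. Thus (2) is cartesian. ∎

## 4. Proof of Theorem A

Consider right $P$-modules with no specified output colour, under the Day tensor product. The functor $\Phi=-\circ_PA$ from this category to $\mathcal S$ is symmetric monoidal, with right adjoint $\mathrm{End}_{A,-}$ [Fre, Part II].

Bimodules are the $P$-algebras in this category. Infinitesimal bimodules are the modules over the $P$-algebra $P$, and $\Phi(P)=A$. The monoidal adjunction therefore lifts to adjunctions
$$\mathrm{BMod}\rightleftarrows\mathrm{Alg},\qquad \mathrm{IbMod}\rightleftarrows\mathrm{Mod}.$$
Both adjoints commute with the forgetful functors $U:\mathrm{BMod}_{P/}\to\mathrm{IbMod}_{P/}$ and $U:\mathrm{Alg}_{A/}\to\mathrm{Mod}_{A/}$.

These are Quillen adjunctions because each $A(c)$ is cofibrant. By (F2), $\Phi$ agrees with its derived functor on $\Sigma$-cofibrant objects, in particular on $P$. On the slices over $P$ and $A$, the right adjoint is $R$. Hence
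$$\mathrm{Map}_{\mathrm{BMod}/P}(P,RB)\simeq\mathrm{Map}_{\mathrm{Alg}/A}(A,B),\qquad
\mathrm{Map}_{\mathrm{IbMod}/P}(P,RN_0)\simeq\mathrm{Map}_{\mathrm{Mod}/A}(A,N_0).\tag{4}$$
The second equivalence is (ii).

For (i), let $B\in T_A\mathrm{Alg}$ correspond to $N$ under (1), and let $Q\in T_P\mathrm{Op}$ correspond to $RN$. The bimodule spectrum underlying $Q$ is $RB$, since both restrict to $RN$. Apply the equivalence $\Omega\theta$ to the map $Q_1\to P$ and take fibres. With (4), this gives
$$\begin{aligned}
\Omega\,\mathrm{HQ}(P;RN)&\simeq\Omega^2\mathrm{Map}_{\mathrm{Op}/P}(P,Q_1)\\
&\simeq\Omega\,\mathrm{Map}_{\mathrm{BMod}/P}(P,RB_1)\\
&\simeq\Omega\,\mathrm{Map}_{\mathrm{Alg}/A}(A,B_1)\simeq\mathrm{HQ}(A;N).\qquad∎
\end{aligned}$$

This equivalence is a loop map. Applying it to $N[k]$ gives group isomorphisms $\mathrm{HQ}^k(A;N)\cong\mathrm{HQ}^{k-1}(P;RN)$. The index $k+1$ printed in [H1] should read $k-1$.

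## 5. Proof of Theorem B

A prespectrum $(Y_m)$ has an associated spectrum with terms $\mathrm{colim}_j\,\Omega^jY_{m+j}$. A *stable equivalence* is a map inducing an equivalence of associated spectra. Left adjoints preserve stable equivalences, because their right adjoints preserve $\Omega$-spectra. The functors $U$ commute with taking associated spectra, because they preserve limits and sequential colimits.

Let $P=E_n$ be the little discs operad, and take $A$ cofibrant. We work with topological spaces and apply the singular functor tacitly. A point of $P(k)$ is a tuple $c=(c_1,\dots,c_k)$ of little discs $c_i:D^n\to D^n$ with disjoint interiors. Each $c_i$ lies in the contractible monoid $G=P(1)$.

Let $F$ be the free infinitesimal bimodule on a point of arity $0$, so that $F(k)=P(k+1)$. The map $F\to P$ classifying the nullary operation forgets the extra disc. Let $Y=P\sqcup_FP$ be the homotopy pushout, an object of $\mathrm{IbMod}_{P//P}$.

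**Proposition 2.** *There is a stable equivalence*
$$(\Sigma^mY)_m\longrightarrow\big(U\Sigma^{m+n}(P\sqcup P)\big)_m,$$
*where the coproduct and suspensions on the right are formed in bimodules.*

*Proof.* **Step 1: labelled discs.** For a right $G$-space $K$, define a bimodule by
$$P\langle K\rangle(k)=P(k)\times K^k.$$
The left action concatenates labels. For the right action, when $d\in P(l)$ is inserted in a disc labelled $y$, the new discs receive the labels $y\cdot d_1,\dots,y\cdot d_l$.

As a left module, $P\langle K\rangle$ is free on $K$ placed in arity one. Homotopy colimits of bimodules are computed in left modules, so $K\mapsto P\langle K\rangle$ preserves them. It also preserves weak equivalences, and $P\langle *\rangle=P$. Since $G$ is contractible, every pointed $G$-space is equivalent to the same space with trivial action. Therefore, for any pointed action on a sphere,
$$P\langle S^m\rangle\simeq\Sigma^m(P\sqcup P)\quad\text{in }\mathrm{BMod}_{P//P}.\tag{5}$$

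**Step 2: wedges inside products.** Let $G$ act on $S^n=D^n/\partial D^n$ by collapse maps:
$$y\cdot g=\begin{cases}g^{-1}(y)&\text{if }y\in g(\mathrm{int}\,D^n),\\ *&\text{otherwise.}\end{cases}$$
For a pointed CW complex $L$ with trivial action, define $V(L)\subset P\langle L\wedge S^n\rangle$ by requiring that at most one label differ from the base point:
$$V(L)(k)=P(k)\times\bigvee_k(L\wedge S^n).$$
This is an infinitesimal sub-bimodule. The infinitesimal left action only adds base point labels. The right action preserves the condition because little discs have disjoint interiors.

Colimits of infinitesimal bimodules are computed aritywise, so $V(S^m)\simeq\Sigma^mV(S^0)$. By naturality in $L$ and (5), the inclusions form a map of prespectra
$$(\Sigma^mV(S^0))_m\longrightarrow (U\Sigma^mP\langle S^n\rangle)_m\simeq\big(U\Sigma^{m+n}(P\sqcup P)\big)_m.$$
Associated spectra are computed aritywise and fibrewise over $P(k)$. On each fibre our map is the inclusion $\bigvee_kS^{m+n}\subset(S^{m+n})^k$, which is $(2(m+n)-1)$-connected. So the map is a stable equivalence. It remains to identify $V(S^0)$ with $Y$.

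**Step 3: the collapse map.** Let $D(k)=P(k)\times D^n$ be the space of little discs with a marked point anywhere in $D^n$. It is an infinitesimal bimodule under
$$(c,x)\circ_id=(c\circ_id,\,x),\qquad p\circ_i(c,x)=(p\circ_ic,\,p_i(x)).$$
Let $W\subset D$ be the infinitesimal sub-bimodule where $x$ is not interior to any little disc. The formula
$$s(c,x)=(c;\,x\cdot c_1,\dots,x\cdot c_k)$$
commutes with both actions and sends $W$ to the base section. So we have a strictly commutative square of infinitesimal bimodules over $P$:
$$\begin{array}{ccc}
W&\longrightarrow&D\\
\downarrow&&\downarrow{\scriptstyle s}\\
P&\longrightarrow&V(S^0).
\end{array}$$
The space $D(k)$ is obtained from $W(k)$ by filling in the $k$ discs. That is, one attaches $k$ copies of $P(k)\times D^n$ along $P(k)\times S^{n-1}$. Hence the square is a pushout along an aritywise cofibration, and so a homotopy pushout.

The projection $D\to P$ is an equivalence. Consider the map $F\to W$ classifying the centre of $D^n=W(0)$. It lies over $P$ and replaces the extra disc by its centre.

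To see that this map is an equivalence, forget the radii. This sends $F(k)$ and $W(k)$ to spaces of configurations of $k+1$ points in the open disc. For $W(k)$ the marked point may also lie on the boundary, which by rescaling does not change the homotopy type. Both forgetful maps have a section, given by small radii. Their fibres are convex, so linear interpolation of radii deforms each space onto its section. Thus $F\simeq W$, and $V(S^0)\simeq P\sqcup_FP=Y$. ∎

The map $s$ is a form of Segal's scanning map [S]. The homotopy type of the punctured disc also underlies the proofs in [Fra] and [H1]. Here the collapse action makes the comparison strictly equivariant, so no coherences have to be constructed.

*Proof of Theorem B.* The functor $\Phi$ of §4 is a left adjoint on bimodules and on infinitesimal bimodules. It commutes with $U$, and it sends $F\to P$ to $\eta_A$ because it preserves free modules. Applying it to Proposition 2 gives a stable equivalence
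$$\big(\Sigma^m(A\sqcup_{\mathrm{Free}_A(*)}A)\big)_m\longrightarrow\big(U\Sigma^{m+n}(A\sqcup A)\big)_m.$$
The spectrum associated with the source is the cofibre of $\Sigma^\infty_+(\eta_A)\to L_{A^{\mathrm e}}$. The spectrum associated with the target is $UL_A[n]$. This proves the theorem for spaces.

Now let $A$ be an $E_n$-algebra in an $\infty$-category $\mathcal V$ as in the statement, with $*$ read as the unit. Right $E_n$-modules in spaces are presheaves on the symmetric monoidal envelope of $E_n$. So $A$ determines a symmetric monoidal left adjoint $\Phi$ from right modules to $\mathcal V$ with $\Phi(E_n)=A$ [HA, §§2.2.4 and 4.8.1]. The induced functors on algebras and modules have the properties just used. The first equivalence in (1) holds in $\mathcal V$ by [HNP1], so the same argument applies. ∎

For an $E_n$-space, mapping the cofibre sequence into $N$ gives Hoang's fibre sequence
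$$\Omega^n\mathrm{HQ}(A;N)\longrightarrow\mathrm{HH}(A;N)\longrightarrow\{1_A\}\times_AN_0.$$

**Remark.** The remaining theorem in the introduction of [H1] also follows. Let $P$ be a fibrant $\Sigma$-cofibrant simplicial operad. By definition, $\mathrm{Tw}(P)$ is the unstraightening of the infinitesimal bimodule $P$. Taking fibres over operations therefore identifies $T_P\mathrm{IbMod}$ with $\mathrm{Fun}(\mathrm{Tw}(P),\mathrm{Sp})$.

Under this identification, the cotangent complex of $P\in\mathrm{IbMod}$ is the constant sphere spectrum. Let $\mathcal F_P$ be the image of the cotangent complex of $P\in\mathrm{BMod}$. Formula (5) with trivial action holds for any such $P$. So the value of $\mathcal F_P$ on a $k$-ary operation is the spectrum associated with $((S^m)^k)_m$, namely $\mathbb S^{\oplus k}$. Then (4) gives
$$\mathrm{HQ}(A;N)\simeq\mathrm{Map}(\mathcal F_P,RN),\qquad \mathrm{HH}(A;N)\simeq\Omega^\infty\lim_{\mathrm{Tw}(P)}RN.$$
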